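\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}

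\begin{document}

\title{Polynomial functors and the uniqueness of\\ categorifications of Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field and let $\g=\widehat{\mathfrak{sl}}_e$. We prove that a level $\ell$
Fock space of $\g$ has at most one highest weight categorification over $k$, with given
Hecke parameters and order, whenever $e\geq3$ or $\ell=1$. No deformation is assumed. In
particular, in every characteristic $p>0$ the category of strict polynomial functors is
characterized by its $\widehat{\mathfrak{sl}}_p$-action. For $e=\ell=2$ uniqueness fails.
\end{abstract}

\section{Introduction}

Let $k$ be an infinite field of characteristic $p>0$, and let $\PP$ be the category of
strict polynomial functors over $k$. The main theorem of Hong, Touz\'e and Yacobi
\cite{HTY} is that $\PP$ carries an action of $\widehat{\mathfrak{sl}}_p$, in the sense
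of Chuang and Rouquier, which categorifies the Fock space. The Weyl functors correspond
to the standard basis. They prove this for $p\neq2$ and remark that it holds for $p=2$.
Here we ask whether these properties determine $\PP$.

Categorifications of irreducible modules are unique by \cite{CR,R2}, and those of tensor
products of irreducibles are unique by Losev and Webster \cite{LW}. These results do not
cover Fock spaces of $\widehat{\mathfrak{sl}}_e$, which are categorified by $q$-Schur
algebras, by categories $\mathcal O$ of cyclotomic Cherednik algebras \cite{S}, and by
Webster's diagrammatic algebras \cite{W}. The need for a uniqueness theorem in this
setting is pointed out by Losev in \cite[\S9.2]{L1}. The general theorems that we know
of are due to Rouquier, Shan, Varagnolo and Vasserot \cite{RSVV}, Losev \cite{L2},
Webster \cite[Theorem 2.3]{W}, and Elias and Losev \cite{EL}. They build on \cite{R1},
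and they assume that the category comes with a generically semisimple flat deformation.
(Level one in characteristic zero is also treated separately in the appendix to
\cite{L2}.)

The purpose of this paper is to remove that assumption. Theorem \ref{main} states that,
over any field, a highest weight categorification of a level $\ell$ Fock space is unique
if $e\geq3$ or $\ell=1$. Thus the theorem of \cite{HTY} becomes a characterization of
$\PP$, for every prime $p$. When $e=2$ we show that a categorification is determined by
its part of degree two. The exception is real: for $e=\ell=2$ we construct infinitely
many inequivalent categorifications of one Fock space.

The deformation is replaced by a vanishing theorem. If a simple object $L$ of degree $d$
is killed by the functor $E$, then $\Ext^a(L,\Delta)=0$ for all standard objects $\Delta$
and all $a<d-\lfloor d/e\rfloor$. We prove this by composing Rickard complexes along a
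long translation in the affine Weyl group. The category can then be rebuilt one degree
at a time. The same estimate removes the obstructions in the construction for $e=2$.

Several ideas come from earlier work. Our starting point is Losev's theorem that the
Rickard complex realizes Ringel duality for $(\C^2)^{\otimes n}$ \cite{L1}. From
\cite{L2} we take the idea of moving $L$ along a Weyl group orbit, used there to prove
vanishing of $\Hom$ in special cases. We also take from it the use of quotients larger
than the Hecke quotient, and of embeddings of projectives with standardly filtered
cokernel. Our composite of Rickard complexes is an analogue of the cross-walling functors
of \cite{L3}. The doubling in Corollary \ref{proj} is modelled on Fang and Koenig
\cite{FK}, and Lemma \ref{low} is close to an argument in \cite{W}.

\section{Fock spaces of type A}

From now on $k$ is any field. Fix $q\in k^\times$, and let $e\geq 2$ be the least
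positive integer with $1+q+\dots+q^{e-1}=0$; we assume that it exists. Thus $e=p$ if
$q=1$. For $i\in\Z/e\Z$ put $[i]=1+q+\dots+q^{i-1}$. Let $\g=\widehat{\mathfrak{sl}}_e$,
with simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\Lambda_i$, null
root $\delta=\sum\alpha_i$, and Weyl group $W$ generated by the reflections $\sigma_i$.
We write $\hgt$ for the linear form with $\hgt\alpha_i=1$.

Fix a level $\ell\geq1$, integers $s_1,\dots,s_\ell$, a sign $\kappa=\pm1$, and real
numbers $\theta_1,\dots,\theta_\ell$ which are distinct modulo $\Z$. The box in row $a$
and column $b$ of the $m$-th component of an $\ell$-multipartition has \emph{residue} and
\emph{position}
$$\res(\square)=s_m+b-a\in\Z/e\Z,\qquad x(\square)=\theta_m+\kappa(b-a).$$
The \emph{Fock space} has a basis indexed by the $\ell$-multipartitions. The Chevalley
generators $f_i$ and $e_i$ add and remove a box of residue $i$ (an $i$-box) in all
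possible ways, and
$\wt\lambda=\sum_m\Lambda_{s_m}-\sum_{\square\in\lambda}\alpha_{\res\square}$.

We write $\lambda\leq\mu$ if $\wt\lambda=\wt\mu$ and there is a bijection from the boxes
of $\lambda$ to those of $\mu$ which does not decrease positions. If $\ell=\kappa=1$ and
$\mu$ dominates $\lambda$ and has the same weight, then $\lambda\leq\mu$. Put
$$\cc(\lambda)=\sum_{\square\in\lambda}x(\square)\,\alpha_{\res\square},\qquad
D(\lambda,\mu)=\cc(\mu)-\cc(\lambda).$$
Then $\lambda\leq\mu$ implies $\hgt D(\lambda,\mu)\geq0$.

The \emph{$i$-family} of $\lambda$ consists of the multipartitions obtained from it by
adding and removing $i$-boxes. Its members correspond to the subsets $J$ of the set of
addable and removable $i$-boxes of $\lambda$, which is totally ordered by position. The
order on the family is generated by replacing an element of $J$ by a larger one. Let
$\sigma_i\lambda$ be the member corresponding to the complement of the subset for
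$\lambda$. Let $m_i(\lambda)$ be the smaller of the numbers of addable and of removable
$i$-boxes.

The operators $\sigma_i$ define an action of $W$ compatible with weights. Indeed, $W$
acts on $\Z$, with $\sigma_i$ exchanging $z$ and $z+1$ for all $z\equiv i$, and we have
described the induced action on the sets $\beta_m=\{s_m+\lambda^{(m)}_a-a+1:a\geq1\}$.

\begin{lemma}\label{equiv}
If $\wt\lambda=\wt\mu$ and $w\in W$, then $D(w\lambda,w\mu)=wD(\lambda,\mu)$.
\end{lemma}

\begin{proof}
For a single partition, with $z^\square=z^{b-a}$, we have the familiar identity
$$\sum_{\text{addable}}z^\square-\sum_{\text{removable}}z^\square
=1+(z-2+z^{-1})\sum_{\square\in\lambda}z^\square .$$
So the sum of the positions of the addable $i$-boxes of $\lambda$, minus that of the
removable ones, is $-\langle h_i,\cc(\lambda)\rangle$ plus a number depending only on
$\wt\lambda$. Multiplying this difference by $\alpha_i$ gives
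$\cc(\sigma_i\lambda)-\cc(\lambda)$.
\end{proof}

Choose distinct integers $\gamma_i$ ($i\in\Z/e\Z$) with sum zero, and let $t\in W$ be
the translation $z\mapsto z+e\gamma_z$. It acts on the span of the roots by
\begin{equation}\label{transl}
t\beta=\beta-\nu(\beta)\delta,\qquad\text{where }\nu(\alpha_i)=\gamma_i-\gamma_{i+1}.
\end{equation}
Since $\nu(\delta)=0$, the linear form $\nu$ is $t$-invariant. Fix a reduced word for
$t$. Its powers are reduced, and they give a path of steps $\mu\mapsto\sigma_i\mu$ from
$t^{-N}\lambda$ to $t^N\lambda$. Let $m^N(\lambda)$ be the sum of the numbers $m_i(\mu)$
over these steps, and put
$$\varrho(d)=d-\lfloor d/e\rfloor .$$

\begin{lemma}\label{count}
If $\lambda$ has size $d$ and dominant weight, then $m^N(\lambda)\geq\varrho(d)$ for all
large $N$.
\end{lemma}

\begin{proof}
As $m_i(\mu)=m_i(\sigma_i\mu)$, we may follow both halves of the path away from
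$\lambda$. They are reduced words for $t^N$ and $t^{-N}$. By dominance
$\langle h_i,\wt\mu\rangle\geq0$ at each step, so $m_i(\mu)$ is the number of removable
$i$-boxes. A reduced word for $w$ exchanges each pair of integers inverted by $w$ exactly
once. Hence the sum along the word counts the triples $(m,z,z')$ with
$$z<z',\qquad z\notin\beta_m,\qquad z'\in\beta_m,\qquad w(z)>w(z').$$
The triples satisfying the first three conditions are the $d$ hooks of $\lambda$. Those
with $z\equiv z'$ modulo $e$ number at most $d/e$, since they count the $e$-weights of
the components. For large $N$ each of the others is inverted by exactly one of
$t^{\pm N}$.
\end{proof}

\section{The definition of Fock categorification}

\subsection{The axioms}

We present the affine Hecke algebra by generators $T_r$, satisfying the braid relations
and $(T_r+1)(T_r-q)=0$, and commuting generators $X_j$, with
$$T_rX_j=X_jT_r\quad(j\neq r,r+1),\qquad qX_{r+1}=T_rX_rT_r+T_r .$$
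For $q=1$ this is the degenerate affine Hecke algebra. For $q\neq1$ the elements
$1+(q-1)X_j$ are the usual generators.

Highest weight categories are taken to be categories of finite dimensional modules over
split quasi-hereditary algebras. We write $\Delta,\nabla,L,P$ for the standard,
costandard, simple and indecomposable projective objects, and $\CC^\Delta$, $\CC^\nabla$
for the exact categories of standardly and costandardly filtered objects.

\begin{definition}\label{def}
A \emph{Fock categorification} is a $k$-linear category $\CC=\bigoplus_\omega\CC_\omega$,
with biadjoint exact endofunctors $E,F$ and with $X\in\End(F)$, $T\in\End(F^2)$, such
that:
\begin{enumerate}
\item $\CC_\omega$ is a highest weight category whose poset is the set of multipartitions
of weight $\omega$;
\item $X$ and $T$ define an action of the affine Hecke algebra on each $F^n$, and
$F=\bigoplus_iF_i$, where $F_i$ is the generalized $[i]$-eigenspace of $X$;
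\item if $E_i$ denotes the adjoint of $F_i$, then $F_i\Delta(\lambda)$ (resp.\
$E_i\Delta(\lambda)$) is filtered by the $\Delta(\mu)$ with $\mu$ obtained from $\lambda$
by adding (resp.\ removing) an $i$-box, each occurring once.
\end{enumerate}
An \emph{equivalence} of Fock categorifications is a $k$-linear equivalence $\Phi$
preserving weights, with an isomorphism $\Phi F\simeq F'\Phi$ which intertwines $X$ and
$T$.
\end{definition}

This is a $\g$-categorification in the sense of \cite{R2}, and each pair $(E_i,F_i)$ is
an $\mathfrak{sl}_2$-categorification in the sense of \cite{CR}. By adjunction, (3) also
holds with $\nabla$ in place of $\Delta$. We write $\CC_d$ for the part labelled by
multipartitions of size $d$, and $\one=\Delta(\emptyset)$. A simple object $L$ is
\emph{singular} if $EL=0$.

\subsection{Quotient functors}

We use the following standard fact. Let $\pi=\Hom(Q,-)$ with $Q$ projective, and let $G$
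be its right adjoint. Suppose that $\Ext^a(L,M)=0$ for all $a<n$ and all simple $L$
killed by $\pi$. Then the first $n$ terms of the minimal injective resolution of $M$ are
of the form $G(\text{injective})$. Therefore, for every $M_1$,
\begin{equation}\label{depth}
\Ext^a(M_1,M)\simeq\Ext^a(\pi M_1,\pi M)\quad\text{for }a\leq n-2,
\qquad\text{and}\qquad M\simeq G\pi M\quad\text{if }n\geq2 .
\end{equation}

Let $H_d$ be the quotient of the affine Hecke algebra of rank $d$ by
$\prod_m(X_1-[s_m])$. We work with right modules. The algebra $H_{d+1}$ is free of rank
$\ell(d+1)$ over $H_d$. Induction and restriction are biadjoint, and
\begin{equation}\label{mackey}
\Res\Ind\simeq\Ind\Res\oplus\,\mathrm{Id}^{\oplus\ell}
\end{equation}
(see \cite{A,Kl,S}). Since $E\one=0$ and $\End(\one)=k$, the uniqueness theorem for
minimal categorifications says that the Hecke action induces an isomorphism
$H_d\simeq\End(F^d\one)$. (See \cite[\S5.1]{R2} and \cite[Theorem 4.25]{R3}, combined
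with \cite{BK}.) We obtain exact functors
$$\Sch=\Hom(F^d\one,-):\CC_d\to\text{mod-}H_d ,$$
and $\dim\Sch\Delta(\lambda)$ is the number of standard tableaux of shape $\lambda$.

\begin{lemma}\label{schur}
We have $\Sch E\simeq\Res\Sch$ and $\Sch F\simeq\Ind\Sch$, the latter compatibly with $X$
and $T$.
\end{lemma}

\begin{proof}
The first isomorphism is adjunction. The map $\Ind\Sch M\to\Sch FM$,
$\phi\otimes h\mapsto F\phi\circ h$, intertwines $X$ and $T$. Both sides are exact in
$M\in\CC_d$. Both have dimension $\ell(d+1)\dim\Sch M$, as one checks on standard
objects. The map is bijective for $M=F^d\one$. Every $M$ receives a morphism from a sum
of copies of $F^d\one$ whose cokernel is killed by $\Sch$. So the map is surjective for
all $M$, hence bijective.
\end{proof}

\subsection{Two auxiliary categorifications}\label{aux}

Let $\BB$ be a sum of highest weight categories. A pair of exact biadjoint functors on
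$\BB^\Delta$ preserves projectives. It therefore extends to a pair of right exact
functors on $\BB$. Natural transformations extend as well, so the extensions are
biadjoint, hence exact, and any Hecke action extends. The dual statement holds for
$\BB^\nabla$. We apply this twice.

First let $\RR$ be the Ringel dual of $\CC$. There is an exact equivalence
$\CC^\Delta\simeq\RR^\nabla$ taking standard objects to costandard objects, projectives
to tilting objects, and tilting objects to injectives. The functors extend to $\RR$, and
(3) for $\RR$ follows by adjunction. Thus $\RR$ is a Fock categorification for the
positions $-x$.

Next let $f$ be an $i$-family. Let $\CC_f^\Delta$ be the category of objects filtered by
the $\Delta(\lambda)$ with $\lambda\in f$. It is stable under $E_i$ and $F_i$. By the
standardization theorem of Dlab and Ringel \cite[Theorem 2]{DR}, there are a highest
weight category $\BB_f$ with poset $f$ and an exact equivalence
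$\BB_f^\Delta\simeq\CC_f^\Delta$ preserving standard objects. Then $\BB_f$ is a
\emph{basic} $\mathfrak{sl}_2$-categorification in the sense of \cite{L1}. This means
that its standard objects are indexed by the subsets of a finite totally ordered set,
ordered as above, and that $F$ and $E$ add and remove elements as in (3). The inclusion
of the projectives of $\BB_f$ in $\CC$ induces a triangulated functor
$$j_f:D^b(\BB_f)\to D^b(\CC),$$
which preserves standard objects and commutes with the $\mathfrak{sl}_2$-actions.

\section{Polynomial functors}

Let $k$ be infinite of characteristic $p>0$. Take $q=\ell=\kappa=1$ and $s_1=0$. The
following is the theorem of \cite{HTY} in our terminology. We indicate why $p=2$ need
not be excluded.

\begin{proposition}\label{poly}
For every $p>0$, the category $\PP$ is a Fock categorification, with $F=I\otimes-$ and
with the Weyl functors $W_\lambda$ as standard objects.
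\end{proposition}

\begin{proof}
The category $\PP$ is highest weight for the dominance order. Its weight decomposition,
the functor $E$ biadjoint to $F$, and the filtrations of $E$ applied to Weyl and Schur
functors are obtained in \cite[\S\S5.1, 5.3, 6.1]{HTY} without using $p\neq2$. By
adjunction $FW_\lambda$ has a Weyl filtration with one factor for each addable box.

Let $T$ be the flip. Let $X$ act on $V\otimes M(V)$ as $\sum_{a,b}x_{ab}\otimes x_{ba}$,
where the $x_{ab}\in\mathfrak{gl}(V)$ are the matrix units. For $M=\otimes^d$ this is a
Jucys--Murphy element. Every $M$ is a subquotient of a sum of tensor powers, so $X$ is
natural in $V$ and the Hecke relations hold. The operator $X$ and the Weyl filtration of
$FW_\lambda$ are defined over $\Z$. Over $\mathbb Q$, and hence over $k$, the operator
acts on each factor by the content of the added box. This gives (2) and (3).
\end{proof}

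\section{Rickard complexes and a vanishing theorem}

Throughout this section $\CC$ is a Fock categorification. Angle brackets denote the
triangulated subcategory generated by a set of objects.

\subsection{One reflection}

On the weight $n$ part of an $\mathfrak{sl}_2$-categorification, the Rickard complex
$\Theta$ has terms $E^{(a)}F^{(b)}$ with $b-a=n$. We shift it so that this term is in
degree $-\min(a,b)$. It induces an equivalence of bounded derived categories
\cite[Theorem 6.4]{CR}. We need the following result.

\begin{theorem}[Losev, {\cite[\S7]{L1}}]\label{losev}
In a basic categorification over any field, the Rickard complex realizes Ringel duality:
$$\Theta\nabla(J)\simeq\Delta(J^c)[\min(|J|,|J^c|)].$$
\end{theorem}

The class of basic categorifications is stable under passing to the opposite category
and under exchanging $E$ and $F$, so the conventions for $\Theta$ do not matter. The
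label and the shift are forced, because $\nabla(J^c)$ occurs just once in the terms of
$\Theta\nabla(J)$, namely in the leftmost one.

Let $\Theta_i$ be the Rickard equivalence of $D^b(\CC)$ attached to $(E_i,F_i)$, and put
$\Psi_i=\Theta_i^{-1}$.

\begin{lemma}\label{wall}
There is a morphism $\Delta(\sigma_i\lambda)\to\Psi_i\Delta(\lambda)[m_i(\lambda)]$ whose
cone lies in $\langle\Delta(\sigma_i\mu)\rangle$, where $\mu$ runs over the members of
the $i$-family of $\lambda$ with $\mu>\lambda$. For these $\mu$, the vector
$D(\lambda,\mu)$ is a positive multiple of $\alpha_i$.
\end{lemma}

\begin{proof}
Let $f$ be the family. In $\BB_f$ we have
$\Theta^{-1}\Delta(J)[m_i(\lambda)]\simeq\nabla(J^c)$. The cone of
$\Delta(J^c)\to\nabla(J^c)$ lies in $\langle\Delta(J'):J'<J^c\rangle$, and taking
complements reverses the order. Now apply $j_f$.
\end{proof}

\begin{lemma}\label{order}
If $\Ext^*(\Delta(\lambda),\Delta(\lambda'))\neq0$ and $D=D(\lambda,\lambda')$, then
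$\hgt(D+\sigma_jD)\geq0$ for every $j$.
\end{lemma}

\begin{proof}
The vector $D+\sigma_jD$ does not change when $\lambda$ and $\lambda'$ move in their
$j$-families with the weight fixed. So we may assume that $(\lambda,\lambda')$ is
maximal, for the product order, among such pairs with nonzero $\Ext^*$. By Lemma
\ref{wall} and descending induction,
$\langle\Delta(\sigma_j\mu)\rangle=\langle\Psi_j\Delta(\mu)\rangle$, where $\mu>\lambda$
runs over the family. The same holds for $\lambda'$. Lemma \ref{wall} and maximality now
give
$$\Ext^*(\Delta(\sigma_j\lambda),\Delta(\sigma_j\lambda'))\simeq
\Ext^*(\Psi_j\Delta(\lambda),\Psi_j\Delta(\lambda'))\neq0,$$
up to a shift. Thus $\lambda\leq\lambda'$ and $\sigma_j\lambda\leq\sigma_j\lambda'$, and
Lemma \ref{equiv} concludes the proof.
\end{proof}

We order the standard filtration of $F_i\Delta(\mu)$ so that its $r$-th term $N_r$ has
as factors those given by the $r$ addable $i$-boxes of largest position. Put $y=X-[i]$.
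Then $y$ preserves the filtration and kills its factors, so $y^rN_r=0$.

\begin{lemma}\label{kernel}
Let $f$ be the $i$-family of $\mu$. In the abelian category $\BB_f$, the kernel of $y^r$
on $F_i\Delta(\mu)$ is $N_r$.
\end{lemma}

\begin{proof}
We work in $\BB_f$. By Theorem \ref{losev}, any $\Delta(J)$ embeds in the leftmost term
of $\Theta\nabla(J^c)$, which is in the image of $E^{(|J^c|)}$. By adjunction,
$F^{(|J^c|)}$ kills no nonzero subobject of $\Delta(J)$.

Let $\mu$ have $n\geq1$ addable $i$-boxes, and let $V=F^{(n-1)}$, considered on the
weight of $F\Delta(\mu)$. It takes values in the weight category of the full subset,
which is the category of vector spaces. It sends standard objects to lines, and it kills
no nonzero subobject of a standardly filtered object.

Let $L\subset\Delta(\mu)$ be simple. Then $F^nL\neq0=F^{n+1}L$, so
$\End(FL)=k[y]/(y^n)$ by \cite[Proposition 5.20]{CR}. Hence $y^{n-1}$ is nonzero on
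$F\Delta(\mu)$, and therefore on the $n$-dimensional space $VF\Delta(\mu)$. So $y$ has a
single Jordan block there, and $V\ker y^r=VN_r$. Thus $\ker y^r/N_r$ is a subobject of
$F\Delta(\mu)/N_r$ killed by $V$, and it vanishes.
\end{proof}

\subsection{A long translation}

\begin{theorem}\label{vanish}
Let $L\in\CC_d$ be singular and let $M\in\CC^\Delta$. Then $\Ext^a(L,M)=0$ for
$a<\varrho(d)$.
\end{theorem}

\begin{proof}
The class $[L]$ is a highest weight vector, so its weight $\omega$ is dominant. We may
assume $M\in\CC_\omega$. Take $N$ large, and let
$$\Psi:D^b(\CC_{t^{-N}\omega})\to D^b(\CC_{t^N\omega})$$
be the composite of the $\Psi_i$ along our reduced word for $t^{2N}$.

We first move $L$ along the two halves of the path, away from $\omega$. Suppose that we
have reached a simple object $L'$ of weight $\omega'$ and that the next letter is $i$.
Put $L''=F_i^{(n)}L'$, where $n=\langle h_i,\omega'\rangle\geq0$. The classes of these
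objects are extremal vectors in the module generated by $[L]$. Hence $E_iL'$,
$F_i^{n+1}L'$ and $F_iL''$ vanish. The object $L''$ is simple by
\cite[Proposition 5.20]{CR}, and $E_i^{(n)}L''\simeq L'$ since the two have the same
class. Only the degree zero term of the Rickard complex survives on $L'$ and on $L''$.
So $\Theta_i$, and hence $\Psi_i$, exchanges them.

We arrive at objects $L^\pm$ of weights $t^{\pm N}\omega$ with $\Psi L^-\simeq L^+$. By
adjunction $\Ext^a(L,M)\simeq\Ext^a(L^-,M^-)$, where $M^-$ is obtained from $M$ by the
divided powers used to construct $L^-$. The object $M^-$ is standardly filtered. For
$\lambda$ of weight $\omega$ write $\Delta^\pm(\lambda)=\Delta(t^{\pm N}\lambda)$. It
suffices to show that $\Ext^a(L^-,\Delta^-(\lambda))=0$ for $a<\varrho(d)$.

Put $\nu(\lambda)=\nu(\cc(\lambda))$. By Lemma \ref{equiv} and (\ref{transl}),
$$\hgt D(t^{\pm N}\lambda,t^{\pm N}\mu)=\hgt D(\lambda,\mu)\mp Ne\,(\nu(\mu)-\nu(\lambda)).$$
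Since $N$ is large, $\nu(\mu)>\nu(\lambda)$ implies
\begin{equation}\label{orth}
\Ext^*(\Delta^-(\mu),\Delta^-(\lambda))=0\qquad\text{and}\qquad
\Ext^*(\Delta^+(\lambda),\Delta^+(\mu))=0 .
\end{equation}

Let $Z(\lambda)=\Psi\Delta^-(\lambda)[m^N(\lambda)]$, and apply Lemma \ref{wall} at each
step of the path. Consider the step with letter $i$ which follows the initial subword
$w$. The extra terms created there have labels which, transported back to the weight
$t^{-N}\omega$, differ in $\cc$ from the old label by a positive multiple of
$\beta=w^{-1}\alpha_i$. This is a positive root with $t^{2N}\beta<0$, so $\nu(\beta)>0$
by (\ref{transl}). Since $\nu$ is $t$-invariant, we obtain a distinguished triangle
$$\Delta^+(\lambda)\to Z(\lambda)\to C(\lambda),\qquad
C(\lambda)\in\langle\Delta^+(\mu):\nu(\mu)>\nu(\lambda)\rangle .$$
By descending induction, this subcategory equals
$\langle Z(\mu):\nu(\mu)>\nu(\lambda)\rangle$.

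We now compute $\Ext^*(\Delta^+(\mu),Z(\lambda))$. If $\nu(\mu)>\nu(\lambda)$ it is zero,
by the last description of the subcategory and the first equation of (\ref{orth}). If
$\nu(\mu)\leq\nu(\lambda)$ it equals $\Ext^*(\Delta^+(\mu),\Delta^+(\lambda))$, by the
second equation. In both cases it vanishes in negative degrees. Projectives are
standardly filtered, so $Z(\lambda)$ has no cohomology in negative degrees. Therefore
$$\Ext^a(L^-,\Delta^-(\lambda))\simeq\Hom(L^+,Z(\lambda)[a-m^N(\lambda)])=0
\qquad\text{for }a<m^N(\lambda),$$
and Lemma \ref{count} finishes the proof.
\end{proof}

\begin{corollary}\label{proj}
Let $d\geq1$ and let $P\in\CC_d$ be projective. There is an exact sequence
$$0\to P\to Q^0\to\dots\to Q^{\varrho(d)-1}\to M\to0$$
in which all images are standardly filtered, and each $Q^a$ is a direct summand of $FQ$
for some tilting object $Q$. Consequently $\Ext^a(L,P)=0$ for $L$ singular and
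$a<2\varrho(d)$.
\end{corollary}

\begin{proof}
The object $P$ corresponds to a tilting object of the Ringel dual $\RR$. Its minimal
injective resolution has costandardly filtered images. By Theorem \ref{vanish} for $\RR$,
the first $\varrho(d)$ terms have no singular simple object in their socles. A
nonsingular simple object $L$ embeds in $FEL$, so its injective hull is a summand of $F$
applied to an injective. Returning to $\CC$ gives the sequence. For singular $L$ we have
$\Ext^*(L,Q^a)=0$ by adjunction. Hence $\Ext^a(L,P)\simeq\Ext^{a-\varrho(d)}(L,M)$, and
Theorem \ref{vanish} applies.
\end{proof}

\section{Uniqueness of the categorification of Fock space}

We can now prove the main theorem. Primes refer to the second categorification.

\begin{theorem}\label{main}
Let $\CC$ and $\CC'$ be Fock categorifications over a field $k$, for the same data
$q,s_m,\kappa,\theta_m$.
\begin{enumerate}
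\item If $e\geq3$ or $\ell=1$, there is an equivalence of categorifications
$\CC\simeq\CC'$ taking $\Delta(\lambda)$ to $\Delta'(\lambda)$ for all $\lambda$. In
particular, for every $p>0$, the category $\PP$ is the only Fock categorification for the
data of Proposition \ref{poly}.
\item If $e=2$, such an equivalence exists if and only if
$\Sch P(\lambda)\simeq\Sch'P'(\lambda)$ for all $\lambda$ of size two.
\item For $k=\C$, $e=\ell=2$, $s_1=s_2=0$, $\kappa=1$ and
$(\theta_1,\theta_2)=(0,\frac12)$, there are infinitely many pairwise inequivalent Fock
categorifications.
\end{enumerate}
\end{theorem}

An equivalence of categorifications commutes with $\Sch$, so the condition in (2) is
necessary. We will show that it suffices to match the modules $\Sch P(\lambda)$, and then
match them by induction on $|\lambda|$. Part (3) is proved last.

\subsection{Reduction to Hecke modules}

\begin{lemma}\label{dcp}
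The functor $\Sch$ is fully faithful on projectives.
\end{lemma}

\begin{proof}
Let $P\in\CC_d$ be projective and let $L\in\CC_d$ be simple with $\Sch L=0$, so that
$d\geq1$. By (\ref{depth}) it is enough to prove that $\Ext^a(L,P)=0$ for $a=0,1$. If $L$
is singular this is Corollary \ref{proj}. Otherwise there is an exact sequence
$0\to K\to FEL\to L\to0$. By Lemma \ref{schur}, $\Sch$ kills $EL$ and $K$. By induction
on $d$ we have $\Ext^a(FEL,P)=\Ext^a(EL,EP)=0$ for $a=0,1$. This gives $\Hom(L,P)=0$ for
all such $L$. Hence $\Hom(K,P)=0$, and then $\Ext^1(L,P)=0$.
\end{proof}

Put
$$P_d=\bigoplus_{|\lambda|=d}P(\lambda),\qquad Y_d=\Sch P_d,\qquad A_d=\End(Y_d).$$
By Lemmas \ref{schur} and \ref{dcp} we have $\CC_d\simeq\text{mod-}A_d$, and $(F,X,T)$ is
the right exact extension of induction on the categories $\add Y_d$. (Here $\add Y$
consists of the summands of finite sums of copies of $Y$.) Thus the required equivalence
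exists as soon as
\begin{equation}\label{goal}
\Sch P(\lambda)\simeq\Sch'P'(\lambda)
\end{equation}
for all $\lambda$. It preserves standard objects because these are determined by the
projectives and the order.

\begin{lemma}\label{low}
Condition (\ref{goal}) holds if $|\lambda|\leq1$. It also holds if $\ell=1$ and
$e=|\lambda|=2$.
\end{lemma}

\begin{proof}
In these cases the labels of a given weight form a chain, say of $n$ elements, and the
corresponding block of the Hecke algebra is $k[y]/(y^n)$. By Lemma \ref{dcp} the
$\Sch P(\lambda)$ are its $n$ indecomposable modules. Suppose that $\lambda<\mu$ and that
$\Sch P(\mu)$ is longer than $\Sch P(\lambda)$. A surjection between them comes from a
morphism $P(\mu)\to P(\lambda)$, whose composite with $P(\lambda)\to\Delta(\lambda)$ is
zero. Then $\Sch\Delta(\lambda)=0$, which is false. So the length of $\Sch P(\lambda)$
strictly decreases along the chain, and this determines the modules.
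\end{proof}

\subsection{Matching the standard objects}\label{match}

Let $d\geq2$, and assume (\ref{goal}) in size $d-1$. We identify $\CC_{d-1}$ and
$\CC'_{d-1}$ with mod-$A_{d-1}$; their standard objects agree. Put
$$B=\End(\Ind Y_{d-1})=\End(FP_{d-1}),\qquad
\pi=\Hom(FP_{d-1},-):\CC_d\to\text{mod-}B .$$
The simple objects killed by $\pi$ are the singular ones. Induction gives a homomorphism
$A_{d-1}\to B$, and we have:
\begin{enumerate}
\item[(a)] the restriction of $\pi M$ to $A_{d-1}$ is $EM$;
\item[(b)] $\pi FM=M\otimes_{A_{d-1}}B$, and $X$ acts through the endomorphism $X$ of
$\Ind Y_{d-1}$;
\item[(c)] $\Sch M=\pi M\otimes_B\Ind Y_{d-1}$, since $F^d\one\in\add FP_{d-1}$.
\end{enumerate}
The same holds for $\pi':\CC'_d\to\text{mod-}B$, with the same algebra $B$. In particular
$\pi F=\pi'F'$, compatibly with $X$.

\begin{proposition}\label{standards}
For every $\lambda$ of size $d$ we have $\pi\Delta(\lambda)\simeq\pi'\Delta'(\lambda)$.
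\end{proposition}

\begin{proof}
Let $|\mu|=d-1$. Put $M=F_i\Delta(\mu)$ and $M'=F_i'\Delta(\mu)$, with standard
filtrations $N_r$ and $N'_r$. By (b) we have $\pi M=\pi'M'$. Every $\Delta(\lambda)$ is a
factor of some such $M$, so it is enough to show that $\pi N_r=\pi'N_r'$. By (a) and
symmetry, it suffices to prove for each $j$ that the composite
$$\phi:E_jN_r\to E_jM=E_j'M'\to E_j'(M'/N_r')$$
is zero in $\CC_{d-1}$.

Suppose that $j\neq i$. The source of $\phi$ has factors $\Delta(\mu+a-b)$, and its
target has factors $\Delta(\mu+a'-b')$. Here $a,a'$ are $i$-boxes with $x(a')<x(a)$, and
$b,b'$ are $j$-boxes. For $D=D(\mu+a-b,\mu+a'-b')$ we get
$$D+\sigma_jD=(x(a')-x(a))(\alpha_i+\sigma_j\alpha_i),$$
which has negative height. By Lemma \ref{order} there are no nonzero morphisms between
these factors, so $\phi=0$.

Suppose that $j=i$, and let $f$ be the $i$-family of $\mu$. The endomorphism $y^r$ of
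$M'$ factors through a morphism $\iota:M'/N_r'\to M'$. By Lemma \ref{kernel}, $\iota$ is
a monomorphism in $\BB_f'$, and hence so is $E_i'\iota$. The source of $\phi$ is filtered
by standard objects with labels in $f$, so we may regard $\phi$ as a morphism of
$\BB'_f$. Since $y^rN_r=0$, we have $E_i'\iota\circ\phi=0$. Therefore $\phi=0$.
\end{proof}

\subsection{Matching the projective objects}

\begin{proposition}\label{step}
If (\ref{goal}) holds in size $d-1$ and $\varrho(d)\geq2$, then it holds in size $d$.
\end{proposition}

\begin{proof}
Let $G'$ be the right adjoint of $\pi'$. Consider the left exact functor
$\Phi=G'\pi:\CC_d\to\CC'_d$. By Theorem \ref{vanish} and (\ref{depth}), the functor
$G'\pi'$ is the identity on standardly filtered objects. So Proposition \ref{standards}
and (b) give
$$\Phi\Delta(\lambda)\simeq\Delta'(\lambda),\qquad
\Phi FQ\simeq F'Q\quad\text{for }Q\in\CC_{d-1}^\Delta .$$
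By left exactness, every $M\in\CC_d^\Delta$ satisfies
$$\operatorname{length}\Phi M\leq
\sum_\lambda(M:\Delta(\lambda))\operatorname{length}\Delta'(\lambda).$$
Call $M$ \emph{good} if equality holds. The objects $FQ$ are good, by Definition
\ref{def}(3). Suppose that $0\to M_1\to M\to M_2\to0$ is exact in $\CC_d^\Delta$ and that
$M$ is good. Comparing lengths shows that $M_1$ and $M_2$ are good, and that $\Phi$ is
exact on this sequence. By Corollary \ref{proj}, $P(\lambda)$ is therefore good, and
$\Phi P(\lambda)\to\Delta'(\lambda)$ is surjective.

Lift $P'(\lambda)\to\Delta'(\lambda)$ through this surjection and apply $\pi'$. We obtain
a morphism $\pi'P'(\lambda)\to\pi P(\lambda)$ commuting with the projections onto the
nonzero module $\pi\Delta(\lambda)=\pi'\Delta'(\lambda)$. By symmetry there is such a
morphism in the other direction. Neither composite is nilpotent. By (\ref{depth}) the
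endomorphism rings of $\pi P(\lambda)$ and $\pi'P'(\lambda)$ are those of $P(\lambda)$
and $P'(\lambda)$, so they are local. Hence both composites are invertible. Thus
$\pi P(\lambda)\simeq\pi'P'(\lambda)$, and (c) gives (\ref{goal}).
\end{proof}

For $d\geq2$ we have $\varrho(d)\geq2$ unless $e=d=2$. So Lemma \ref{low} and Proposition
\ref{step} prove parts (1) and (2) of Theorem \ref{main}.

\subsection{The case $e=2$}

Take the data of part (3). A Fock categorification $\CC$ exists for them, namely the sum
of the categories $\mathcal O$ of the rational Cherednik algebras of the groups
$G(2,1,d)$, with $q=-1$ and charge $(0,0)$. See \cite{S} for the action and
\cite[\S\S2.1--2.2]{L2} for the order. We will deform the modules $Y_d$ while keeping the
Hecke algebras fixed.

The labels of weight $2\Lambda_0-\delta$ form the chain
$$\lambda_1=((1^2),\emptyset)<\lambda_2=(\emptyset,(1^2))<
\lambda_3=((2),\emptyset)<\lambda_4=(\emptyset,(2)).$$
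By \cite{BK} we have $H_1=k[u]/(u^2)$, and the block of $H_2$ of this weight is
$$\Gamma=k[u,v]/(u^2,(u-v)^2).$$
Let $M(b)$ be the two-dimensional $\Gamma$-module on which $u$ acts as a nonzero
nilpotent matrix and $v$ acts as $bu$. These modules are pairwise nonisomorphic. Together
with $\Gamma/u\Gamma$ they are all the two-dimensional indecomposables.

\begin{lemma}\label{four}
The modules $\Sch P(\lambda_1),\dots,\Sch P(\lambda_4)$ are $\Gamma$, $\Gamma/u\Gamma$,
$M(b)$ for some $b\in k$, and $k$.
\end{lemma}

\begin{proof}
Apply $F_1$ to the two indecomposable projectives of $\CC_1$. The results have images
$\Gamma$ and $\Gamma/u\Gamma$, so they are indecomposable. Their lowest standard factors
show that they are $P(\lambda_1)$ and $P(\lambda_2)$. Also
$P(\lambda_4)=\Delta(\lambda_4)$ has image $k$.

The module $M=\Sch P(\lambda_3)$ is indecomposable, and it is an extension of $k$ by
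$k^r$, where $r=[\nabla(\lambda_4):L(\lambda_3)]$. A homomorphism $M\to k$ which is
nonzero on $k^r$ would split. So $\Hom(M,k)$ is one-dimensional, and Lemma \ref{dcp}
gives $[\Delta(\lambda_4):L(\lambda_3)]=1$. The object $F_1F_0\one$ is filtered by the
four standard objects, and also by the four costandard objects. Counting $L(\lambda_3)$
in both ways gives $r=1$. Finally $M\not\simeq\Gamma/u\Gamma$ by Lemma \ref{dcp}.
\end{proof}

Let $R=k[[\epsilon]]$ and $K=k((\epsilon))$. We use two standard facts about algebras and
modules which are free of finite rank over $R$, with bars denoting reduction modulo
$\epsilon$ (see \cite{ADS}). A module $N$ over the reduced algebra lifts if
$\Ext^2(N,N)=0$. Every homomorphism $\bar M\to\bar N$ lifts if $\Ext^1(\bar M,\bar N)=0$.

\begin{proposition}\label{deform}
For each $c\in k$ there are $R$-free lifts $\tilde Y_d$ of the $Y_d$ to $H_d\otimes R$,
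with $M(b+c\epsilon)$ a summand of $\tilde Y_2$, such that for all $d$:
\begin{enumerate}
\item[(i)] the map from $\tilde A_d=\End(\tilde Y_d)$ to $A_d$ is surjective;
\item[(ii)] $\Ind\tilde Y_{d-1}\in\add\tilde Y_d$ and $\Res\tilde Y_d\in\add\tilde Y_{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $d\leq2$ take $Y_d\otimes R$, except that the summand $M(b)$ of $Y_2$ is lifted to
$M(b+c\epsilon)$. Over any field, and for any $b'$, the spaces of homomorphisms between
$M(b')$ and the modules $\Gamma$, $\Gamma/u\Gamma$, $M(b')$, $k$ have dimensions
$2,1,2,1$, in either direction. So the rank of $\tilde A_2$ is $\dim A_2$, which gives
(i). The summand that we changed does not occur in $\Ind Y_1$, and its restriction is
free over $R[u]/(u^2)$. This gives (ii).

Let $d\geq3$, and suppose that the construction is done in lower degrees. Put
$Z=\Ind\tilde Y_{d-1}$ and $\tilde B=\End(Z)$. By (\ref{mackey}) and (ii) we have
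$\Res Z\in\add\tilde Y_{d-1}$. Since $\tilde B=\Hom(\tilde Y_{d-1},\Res Z)$, condition
(i) shows that $\tilde B$ is a lift of the algebra $B$ of Section \ref{match}.

Let $N=\pi P_d$. As $2\varrho(d)\geq4$, Corollary \ref{proj} and (\ref{depth}) give
$$\End(N)=A_d,\qquad\Ext^1(N,N)=\Ext^2(N,N)=0 .$$
So $N$ lifts to a $\tilde B$-module $\tilde N$, and all endomorphisms of $N$ lift. Define
$$\tilde Y_d=\tilde N\otimes_{\tilde B}Z .$$
By (ii) in lower degrees, $H_{d-1}\otimes R\in\add\tilde Y_{d-1}$, and hence
$H_d\otimes R\in\add Z$. Thus $Z$ is a projective $\tilde B$-module, and $\tilde Y_d$ is
$R$-free. Its reduction is $Y_d$, by (c). Condition (i) holds because endomorphisms of
$N$ lift to $\tilde N$.

We have $B\in\add N$. Lifting an inclusion and a retraction gives
$\tilde B\in\add\tilde N$, so $Z\in\add\tilde Y_d$. From
$H_{d-1}\otimes R\in\add\tilde Y_{d-1}$ we also get
$\Res Z\simeq\tilde B\otimes_{\tilde A_{d-1}}\tilde Y_{d-1}$, whence
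$$\Res\tilde Y_d\simeq\tilde N\otimes_{\tilde A_{d-1}}\tilde Y_{d-1}.$$
As an $\tilde A_{d-1}$-module, $\tilde N$ is $R$-free with projective reduction $EP_d$,
so it is projective. This proves (ii).
\end{proof}

By (ii), induction and restriction extend to exact biadjoint functors on
$\bigoplus_d\text{mod-}\tilde A_d$, with their Hecke action. The blocks of the $H_d$ give
a weight decomposition. By (i), this structure reduces to $\CC$ modulo $\epsilon$.

Each $\Delta(\lambda)$ has no self-extensions in positive degrees, so it lifts to some
$\tilde\Delta(\lambda)$. An $R$-free module $M$ with standardly filtered reduction is
filtered by these lifts, with the same factors. Indeed, let $\lambda$ be maximal among
the factors. Then $\Ext^1(\Delta(\lambda),\bar M)=0$, so the first step
$\Delta(\lambda)\subset\bar M$ of a standard filtration lifts. Its cokernel is $R$-free,
and we continue by induction. Apply this to the lifts of the $P(\lambda)$, and to
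$E_i\tilde\Delta(\lambda)$ and $F_i\tilde\Delta(\lambda)$. Note also that the dimension
of $\Hom(\tilde\Delta(\lambda),\tilde\Delta(\mu))\otimes K$ is at most that of
$\Hom(\Delta(\lambda),\Delta(\mu))$. It follows that
$$\CC^c=\bigoplus_d\text{mod-}(\tilde A_d\otimes_RK)$$
is a Fock categorification over $K$, for the same data.

The images under $\Sch$ of the indecomposable projectives of $\CC^c$ of weight
$2\Lambda_0-\delta$ are $\Gamma$, $\Gamma/u\Gamma$, $M(b+c\epsilon)$ and $K$. So the
$\CC^c$, for $c\in k$, are pairwise inequivalent, and they remain so over every extension
of $K$. The field $\C((\epsilon))$ embeds in $\C$ as an abstract field. This proves part
(3) of Theorem \ref{main}.

\section{Remarks}

\subsection{Dualities and decomposition numbers}

The opposite of a Fock categorification is a Fock categorification for the same data. So
when $e\geq3$ or $\ell=1$ there is always an equivalence $\CC^{\mathrm{op}}\simeq\CC$
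fixing the simple objects and exchanging $\nabla(\lambda)$ with $\Delta(\lambda)$. A
duality is among the hypotheses of \cite[Theorem 2.3]{W}. In the same range, the
decomposition numbers of a Fock categorification depend only on the field and the data.
For the data of Proposition \ref{poly} they are those of the Schur algebras.

\subsection{The limits of the result}

For $q=-1$, the theorem of \cite{W} also assumes that a permutation module of $H_2$ is
the image of a projective. Theorem \ref{main}(2),(3) shows that, without a deformation,
some condition in degree two is both needed and sufficient. We have not determined which
collections of $H_2$-modules occur when $e=2$ and $\ell\geq2$, and we have proved
non-uniqueness only for the data in (3).

Finally, our proof uses that the differences $\theta_m-\theta_{m'}$ are finite. It says
nothing about the limiting order, in which one component lies above another in all
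degrees at once.

\end{document}
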